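\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\Re{\textup{Re}\,}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\parskip5pt

\title[Mean Values: Necessary and Sufficient Conditions]{Multiplicative Function Mean Values: \\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Statement of results}

The mean-value theorems of Wirsing \cite{W67} and Hal\'asz \cite{Ha} compare a complex-valued multiplicative function $h$ with a non-negative multiplicative majorant $g$. Elliott \cite[Theorem 4]{E} obtained such a comparison, for every $h$, when $g$ is bounded on the primes and not too small on average. He asked for a best-possible condition on $g$.

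We remove the bound on the primes and weaken the lower-bound hypothesis. In the resulting class we determine exactly when each half of Elliott's theorem is valid. The two halves require different conditions.

Throughout, $p$ is a prime and $q=p^k$ a prime-power, called \emph{proper} if $k\ge2$. The function $g$ is non-negative and multiplicative, and on the proper prime-powers it satisfies the conditions of \cite{E}:
\begin{equation}\label{proper}
\sum_{q\ \mathrm{proper}}\frac{g(q)}q<\infty,\qquad \sum_{q\le x,\ q\ \mathrm{proper}}g(q)\log q\ll x .
\end{equation}
The function $h$ is multiplicative, with $|h(n)|\le g(n)$. Set
\[
A(x)=\sum_{n\le x}g(n),\qquad B(x)=\sum_{n\le x}h(n),
\]
\[
\Pi_x(h)=\prod_{p\le x}\sum_{k\ge0}\frac{h(p^k)}{p^k},\qquad D(h,t)=\sum_p\frac{g(p)-\Re h(p)p^{it}}p .
\]
The two halves of the comparison are the following properties of $g$.
\begin{itemize}
\item[(W)] For every $h$ and real $t$ with $D(h,t)<\infty$,
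\[
B(x)=\Big(\frac{x^{-it}}{1-it}\,\frac{\Pi_x(hn^{it})}{\Pi_x(g)}+o(1)\Big)A(x),\qquad x\to\infty.
\]
\item[(H)] For every $h$ such that $D(h,t)=\infty$ for all real $t$, we have $B(x)=o(A(x))$.
\end{itemize}

Call a set of primes $\cP$ a \emph{base} for $g$, of \emph{index} $c>0$, if
\begin{gather}
\sum_{p\le x,\ p\in\cP}g(p)\log p\ll x,\label{B1}\\
\sum_{y<p\le x,\ p\in\cP}\frac{g(p)}p\ge c\log\frac{\log x}{\log y}-O(1),\qquad 2\le y\le x,\label{B2}\\
\sum_{p\in\cP}\frac{g(p)}p\big(1-\cos(t\log p)\big)=\infty\quad\text{for each real }t\ne0.\label{B3}
\end{gather}
Nothing is asked of $g(p)$ outside $\cP$, so the existence of a base is essentially a lower bound. By Lemma \ref{Lbase} a base exists whenever $\sum g(p)p^{-3/2}$ converges and $g(p)\gg1$ on a set of primes of positive lower density. If moreover $g(p)\ge c$ for all $p$, the index may be taken to be $c$.

\begin{theorem}\label{T1}
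Let $g$ have a base.
\begin{enumerate}
\item[(i)] Property \textup{(W)} holds if and only if
\begin{equation}\tag{S}\label{S}
\frac{A(y)}y\sim\frac{A(x)}x\quad\text{whenever } x\to\infty \text{ and }\log y\sim\log x.
\end{equation}
\item[(ii)] Property \textup{(H)} holds if and only if $g(p)\ll p$ and $A(2x)\sim2A(x)$.
\end{enumerate}
Moreover, \eqref{S} implies \textup{(H)}, the estimate $A(x)\asymp x(\log x)^{-1}\Pi_x(g)$, and the bound
\begin{equation}\tag{M}\label{M}
\sum_{p\le x}\frac{g(p)\log p}p\ll\log x .
\end{equation}
\end{theorem}

The remaining theorems give conditions upon the values $g(p)$ themselves.

\begin{theorem}\label{T2}
Let $g$ have a base of index $c$.
\begin{enumerate}
\item[(i)] If $\sum_{p\le x}p^{-1}g(p)^r\log p\ll\log x$ for some $r\ge1$ with $r>1/c$, then \textup{(W)} and \textup{(H)} hold. In particular, when $c>1$, \textup{(W)} is equivalent to \eqref{M}.
\item[(ii)] If $g(p)\ll p$ and $\sum_{p\le x}g(p)\log p=o(x(\log x)^c)$, then \textup{(H)} holds.
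\end{enumerate}
Both thresholds are sharp. For every $c\le1$, \textup{(i)} fails with $r=1/c$. For every $c>0$ and every function $\omega(x)\to\infty$, \textup{(ii)} fails with the bound $O(\omega(x)x(\log x)^c)$.
\end{theorem}

\noindent\emph{Remark}. Thus (H) holds whenever $c\le g(p)=o((\log p)^c)$, however irregular $g$ may be. In contrast, the examples of \S\ref{sec2} show that (W) can fail with $g(p)\ge c$ and $\max_{p\le x}g(p)$ growing arbitrarily slowly.

Call $g$ \emph{diffuse} if for each $\varepsilon>0$ there are a constant $\beta$ and a decomposition $g(p)=g'(p)+g''(p)$ into non-negative parts such that, for every $0<b<1$,
\[
\limsup_{x\to\infty}\frac1{(1-b)\log x}\sum_{x^b<p\le x}\frac{g'(p)\log p}p\le\beta,\qquad
\limsup_{x\to\infty}\frac1{\log x}\sum_{p\le x}\frac{g''(p)\log p}p\le\varepsilon .
\]
This holds under the moment bound of Theorem \ref{T2} with any $r>1$, and under Wirsing's condition \eqref{Wir} below.

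\begin{theorem}\label{T3}
Let $g$ be diffuse and have a base. Then \textup{(W)} and \textup{(H)} both hold if and only if
\begin{equation}\tag{N}\label{N}
\lim_{\delta\to0+}\ \limsup_{x\to\infty}\ \frac{\log x}{\Pi_x(g)}\sum_{x^{1-\delta}<p\le x}\frac{g(p)}p\,\frac{\Pi_{x/p}(g)}{\log(ex/p)}=0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{T4}
Let $g$ have a base and satisfy, for some $\tau>0$,
\begin{equation}\label{Wir}
\sum_{p\le x}\frac{g(p)\log p}p\sim\tau\log x .
\end{equation}
Then, with $\gamma$ Euler's constant,
\begin{equation}\label{Wform}
A(x)\sim\frac{e^{-\gamma\tau}}{\Gamma(\tau)}\frac x{\log x}\,\Pi_x(g)
\end{equation}
if and only if \eqref{N} holds. Condition \eqref{N} is automatic when $\tau>1$, and can fail for each $\tau<1$.
\end{theorem}

\section{Background}

Under the standing assumption \eqref{proper}, Satz 1.1 of Wirsing \cite{W67} and Theorems 2 and 4 of Elliott \cite{E} read as follows.

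\begin{thmA}[Wirsing]
If $g(p)\ll1$, then \eqref{Wir} implies \eqref{Wform}.
\end{thmA}

\begin{thmB}[Elliott]
Suppose that $g(p)\ll1$ and that, for some $c>0$ and all $0<b<1$,
\[
\liminf_{x\to\infty}\frac1{(1-b)\log x}\sum_{x^b<p\le x}\frac{g(p)\log p}p\ge c .
\]
Then \textup{(W)} and \textup{(H)} hold, and $A(x)\asymp x(\log x)^{-1}\Pi_x(g)$.
\end{thmB}

A comparison theorem under Wirsing's hypotheses is due to Indlekofer, K\'atai and Wagner \cite{IKW}. Effective estimates were given by Elliott and Kish \cite{EK}, from whom \eqref{B2} is taken, by Mangerel \cite{Ma}, and by Tenenbaum \cite{T17,T25}. These all involve a bound for $g$ on the primes. Wirsing's earlier paper \cite{W61} has no such bound but assumes $\sum_{p\le x}g(p)\log p\sim\tau x$. For Beurling numbers, Debruyne, Maes and Vindas \cite{DMV} obtain the analogues of (W) and (H) from Chebyshev's upper bound and $A(x)\sim Cx$, $C>0$. In each of these results \eqref{B1} holds over the set of all primes. Here it need not.

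Condition \eqref{N} is modelled on the criterion of Caravenna and Doney \cite{CD} for the strong renewal theorem, and Theorem \ref{T2}(ii) is in the spirit of the sandwich theorems of Bell and Burris \cite{BB}. The device of factoring $g$ along a well-behaved subsequence of the primes is Elliott's. The following lemma supplies the subsequence.

\begin{lemma}\label{Lbase}
Suppose that $\sum g(p)p^{-3/2}$ converges and $g(p)\ge f(p)\ge0$, where $f$ is bounded and satisfies \eqref{B2} over the set of all primes. Then $g$ has a base of index $c$.
\end{lemma}

\noindent\emph{Proof of Lemma \ref{Lbase}}. The primes with $g(p)>\sqrt p$ have a convergent sum of reciprocals, so we may suppose that $f$ vanishes on them. Fix $t\ne0$. By the prime number theorem, the primes up to $x$ with $t\log p$ within $\varepsilon$ of $2\pi\mathbb Z$ have reciprocal sum $(\varepsilon/\pi+o(1))\log\log x$. Taking $\varepsilon$ small, we see that $f$ satisfies \eqref{B3}.

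Define $\cP$ and $\Delta(x)=\sum_{p\le x}(g(p)1_{\cP}(p)-f(p))$ recursively, placing $p$ in $\cP$ exactly when $\Delta(p-1)<f(p)$. By induction $0\le\Delta(x)\le\sqrt x$. This gives \eqref{B1}. It also shows $\sum(g(p)1_{\cP}(p)-f(p))p^{-1-it}$ to converge for each $t$, so that \eqref{B2} and \eqref{B3} are inherited from $f$. \qed

The hypothesis of Theorem B, with $b$ near $1$, gives \eqref{B2} with any constant below $c$. Such a $g$ therefore has a base. It is diffuse, and satisfies \eqref{N} by Chebyshev's bound and \eqref{decay} below. Hence Theorems \ref{T1} and \ref{T3} contain Theorem B, which we shall not use.

\section{Proof of Theorem \ref{T1}}

Fix a base $\cP$ of index $c$. Implied constants may depend on $g$ and $\cP$. We always write $u=\log x$, and set $a(n)=g(n)/n$, $G_p=\sum_{k\ge0}a(p^k)$,
\[
\Pi(u)=\prod_{p\le x}G_p,\qquad m(u)=\frac{\Pi(u)}{1+u},\qquad \sigma(u)=\frac{A(x)}x ,
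\]
with $m$ and $\sigma$ zero for negative arguments. A superscript $(p)$ restricts a sum to integers prime to $p$. Note that $\int_0^w\sigma\le\Pi(w)$. Since $\log n=\sum_{q\|n}\log q$,
\begin{equation}\label{id}
w\sigma(w)=\sum_{q=p^k}a(q)\log q\ \sigma^{(p)}(w-\log q)+\int_0^we^{-v}\sigma(w-v)\,dv .
\end{equation}
By \eqref{B1}, $a(p)\ll1/\log p$ on $\cP$ and $\sum_{p\in\cP}a(p)^2$ converges. Hence \eqref{B2} gives
\begin{equation}\label{decay}
\Pi(z)\ll\Big(\frac{1+z}{1+w}\Big)^c\,\Pi(w),\qquad 0\le z\le w .
\end{equation}
Let $\cQ_0$ consist of the primes of $\cP$ together with all proper prime-powers.

\begin{lemma}\label{Ledge}
The following hold uniformly for $\cQ\subseteq\cQ_0$ and $1/w\le\delta\le1/2$.
\begin{enumerate}
\item[(a)] $\sum_{q\in\cQ}a(q)\log q\ m(w-\log q)\ll\Pi(w)$. The terms with $\log q\le\delta w$ contribute $O(\delta\Pi(w))$, and those with $\log q>(1-\delta)w$ contribute $O(\delta^c\Pi(w))$.
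\item[(b)] $\sum_{q\in\cQ}a(q)m(w-\log q)\ll m(w)\big(\delta^{-1}\sum_{q\in\cQ}a(q)+\delta^c\big)$.
\end{enumerate}
If $\cQ$ is fixed and $\sum_{q\in\cQ}a(q)<\infty$, then the sum in \textup{(a)} is $o(\Pi(w))$.
\end{lemma}

\noindent\emph{Proof of Lemma \ref{Ledge}}. The sum of $a(q)\log q$ over the $q\in\cQ_0$ with $\log q$ in a unit interval is bounded. When $\log q\le(1-\delta)w$ we have $m(w-\log q)\le m(w)/\delta$. For the larger $q$ we use $m(z)\ll\Pi(w)w^{-c}(1+z)^{c-1}$, which follows from \eqref{decay}. These bounds, also applied with $\delta=1/2$, give (a) and (b). For the last assertion, the range $\delta w<\log q\le(1-\delta)w$ contributes at most $\delta^{-1}\Pi(w)$ times a tail of the convergent series. \qed

The next lemma is a form of a bound of Barban; cf.\ \cite[Lemma 2]{E}. It needs no base.

\begin{lemma}\label{Llog}
If \eqref{M} holds, then $\Pi(2u)\ll\Pi(u)$ and $\sum_{n\le x}a(n)\asymp\Pi(u)$.
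\end{lemma}

\noindent\emph{Proof of Lemma \ref{Llog}}. Only the lower bound needs comment. Choose a squarefree $n$ composed of primes up to $x^\eta$, with probability proportional to $a(n)$. For a small fixed $\eta$ the mean of $\log n$ is at most $u/2$. Hence $\sum_{n\le x}a(n)\ge\frac12\prod_{p\le x^\eta}(1+a(p))\gg\Pi(u)$. \qed

\begin{lemma}\label{Lcheb}
If the set of all primes is a base, then $\sigma\asymp m$ on $[0,\infty)$, and \eqref{S} and \textup{(H)} hold.
\end{lemma}

The analytic step in the proof is Hal\'asz's; compare \cite{DMV}. For sifted sets of integers there are quantitative lower bounds of this kind in \cite{GKM,MS}.

\noindent\emph{Proof of Lemma \ref{Lcheb}}. We have $\sigma\ll m$, since
\[
A(x)\log x\le\sum_{l\le x}g(l)\sum_{q\le x/l}g(q)\log q+\sum_{n\le x}g(n)\frac xn\ll x\Pi(u).
\]
Put
\[
V(w)=e^{-w}\sum_{n\le e^w}h(n)(w-\log n)=e^{-w}\int_1^{e^w}B(y)\frac{dy}y .
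\]
As $m(w-v)\le(1+v)m(w)$ for $v\ge0$, each of $V$, $V'$, $V^{(p)}$ and $e^{-w}\sum_{n\le e^w}g(n)(w-\log n)^2$ is $O(m(w))$. Therefore
\[
wV(w)=\sum_q\frac{h(q)\log q}qV^{(p)}(w-\log q)+O(m(w)).
\]
By Lemma \ref{Ledge}, the proper prime-powers and the primes with $\log p\notin(\delta w,(1-\delta)w]$ contribute $O((\delta+\delta^c+o(1))\Pi(w))$, with or without the superscript. For the other primes $G_p\to1$, so that Lemma \ref{Ledge}(b) gives, with $z=w-\log p$,
\[
V(z)-V^{(p)}(z)\ll\sum_{k\ge1}a(p^k)m(z-k\log p)=o(m(z)).
\]
Hence
\begin{equation}\label{Veq}
wV(w)=\sum_p\frac{h(p)\log p}pV(w-\log p)+o(\Pi(w)),\qquad w\to\infty.
\end{equation}

We treat two cases together. In the first, $D(h,t)=\infty$ for all $t$, and $F=V$. In the second, $h=g$ and $F(w)=V(w)-V(w-y)$, where $0\le y=y(u)=o(u)$. We claim that
\begin{equation}\label{claim}
F(u)=o(m(u)).
\end{equation}
Fix $0<\delta<1/2$. By \eqref{Veq}, uniformly for $\delta u\le w\le u$,
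\begin{equation}\label{Feq}
wF(w)=R(w)+o(\Pi(u)),\qquad R(w)=\sum_p\frac{h(p)\log p}pF(w-\log p).
\end{equation}
At $s=1/u+it$, the Laplace transform of $R$ is that of the bounded function $e^{-w}\sum_{p\le e^w}h(p)\log p$, multiplied by
\[
\Phi(t)=\frac{\ell(s)}{1+s}\sum_n\frac{h(n)}{n^{1+s}},
\]
where $\ell(s)$ is $1$ in the first case and $1-e^{-sy}$ in the second. Plancherel's theorem gives $\int_0^u|R|^2\ll u\sup|\Phi|^2$. From the Euler product,
\[
\Phi(t)\ll\frac{|\ell(s)|}{1+|t|}\,\Pi(u)e^{-d(t)},\qquad d(t)=\sum_{p\le x}\frac{g(p)-\Re h(p)p^{-it}}p .
\]

We show that $\sup|\Phi|=o(\Pi(u))$. It suffices to consider bounded $t$. In the first case $d(t)\to\infty$ uniformly, by Dini's theorem. In the second case, by \eqref{B3}, the same holds for $|t|\ge\varepsilon$, while $\ell(s)=o(1)$ for $|t|\le\lambda/u$ and any fixed $\lambda>1$. Let $\lambda/u<|t|<\varepsilon$. The sum of $a(p)$ over $1/|t|<\log p\le u$ is at least $c\log(|t|u)-O(1)$. By \eqref{B1}, the primes with $|t|\log p$ within $\varepsilon$ of $2\pi k$ contribute $O(\varepsilon/k)$, where $1\le k\le|t|u$. For a small fixed $\varepsilon$ it follows that $d(t)\gg\log\lambda-O(1)$, and $\lambda$ is arbitrary.

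Now \eqref{Feq} and the Cauchy--Schwarz inequality give $\int_{\delta u}^u|F|=o(\Pi(u))$. On a unit interval $I\subseteq[\delta u,u]$, for any $0<\eta<1$,
\[
\sup_I|F|\le\eta^{-1}\int_I|F|+O_\delta(\eta m(u)).
\]
By \eqref{B1}, the primes with $\log p\le(1-\delta)u$ thus contribute $o(\Pi(u))$ to $R(u)$. The others contribute $O(\delta^c\Pi(u))$, by Lemma \ref{Ledge}(a) at $u$ and $u-y$. Letting $\delta\to0$ proves \eqref{claim}.

Take $h=g$, so that $V\ge0$, and suppose that $V(u_j)=o(m(u_j))$ for some $u_j\to\infty$. The functions $v\mapsto V(vu_j)/m(u_j)$ are locally bounded on $(0,1]$ and, by \eqref{claim}, asymptotically equicontinuous. A subsequence converges locally uniformly to a continuous $f\ge0$ with $f(1)=0$.

Let $f(v)=0$ and $0<\varepsilon<v$. By \eqref{B2} there is $0<\varepsilon'<\varepsilon$ such that the sum of $a(p)$ over $\varepsilon'u_j<\log p\le\varepsilon u_j$ is at least $1$ for large $j$. Then \eqref{Veq} at $w=vu_j$ shows that $f$ has a zero in $[v-\varepsilon,v-\varepsilon']$. Every zero of $f$ is thus a limit of smaller zeros, and so $f$ vanishes identically. With \eqref{decay} this gives $\int_0^{u_j}V=o(\Pi(u_j))$. However, $\int_0^uV\gg\sum_{n\le x/e}a(n)\gg\Pi(u)$ by Lemma \ref{Llog}.

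Hence $V(u)\asymp m(u)$ for large $u$, and \eqref{claim} gives $V(w)\sim V(u)$ for $w\sim u$. For fixed $\lambda\ne1$ we obtain $\int_x^{\lambda x}A(y)\,dy/y\sim(\lambda-1)xV(u)$. As $A$ is monotonic, letting $\lambda\to1$ from either side yields $\sigma\sim V$. This proves \eqref{S} and $\sigma\asymp m$.

Finally, in the first case, \eqref{claim} gives $\int_x^{\lambda x}B(y)\,dy/y=o(A(x))$ for $\lambda>1$. In this range $|B(y)-B(x)|\le(\lambda-1+o(1))A(x)$. Letting $\lambda\to1$ proves (H). \qed

We return to a general $g$. Write $n=n_0n_1$, where $n_0$ is composed of primes in $\cP$ and $n_1$ of the others. Correspondingly $g=g_0*g_1$ and $h=h_0*h_1$, and subscripts $0$, $1$ on $a,A,B,\Pi,\sigma$ refer to these factors. Lemma \ref{Lcheb} applies to $g_0$. In particular,
\begin{equation}\label{s0}
\sigma_0(z)\ll\Big(\frac{1+z}{1+w}\Big)^{c-1}\sigma_0(w),\qquad0\le z\le w .
\end{equation}

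Let $\PP_x$ and $\EE_x$ denote probability and expectation when $n\le x$ is chosen with probability $g(n)/A(x)$. The proof turns on the size of
\[
Z=\log(x/n_1).
\]
We have $\PP_x(n_1=l)=a_1(l)\sigma_0(u-\log l)/\sigma(u)$. Given $n_1$, the factor $n_0$ is distributed on $[1,e^Z]$ in proportion to $g_0$. For $w\ge0$,
\begin{equation}\label{ratio}
\frac{\sigma(u-w)}{\sigma(u)}=\EE_x\frac{\sigma_0(Z-w)}{\sigma_0(Z)},\qquad
\frac{\sigma(u+w)}{\sigma(u)}\ge\EE_x\frac{\sigma_0(Z+w)}{\sigma_0(Z)} .
\end{equation}

\begin{lemma}\label{LZ}
\textup{(a)} The following are equivalent: $A(2x)\sim2A(x)$; $Z\to\infty$ in probability; $A_1(x)=o(A(x))$.

\textup{(b)} Condition \eqref{S} is equivalent to
\begin{equation}\label{Z}
\lim_{\delta\to0+}\limsup_{x\to\infty}\PP_x(Z\le\delta u)=0 .
\end{equation}
\end{lemma}

\noindent\emph{Proof of Lemma \ref{LZ}}. Since $A_1(x)/A(x)=\EE_x[1/A_0(e^Z)]$, the last two conditions in (a) are equivalent. They imply the first by \eqref{ratio} and bounded convergence, as $\sigma_0(Z-w)\le e^w\sigma_0(Z)$. If \eqref{Z} holds and $w=o(u)$, then both ratios inside the expectations in \eqref{ratio} tend to $1$ in probability. Hence $\liminf\sigma(u')/\sigma(u)\ge1$ whenever $u'\sim u$, and \eqref{S} follows by symmetry.

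For the converses put, for a positive integer $J$,
\[
\phi_J(z)=\frac1J\sum_{j=1}^J\frac{\sigma_0(z-j\log2)}{\sigma_0(z)},\quad\text{so that}\quad
\EE_x\phi_J(Z)=\frac1J\sum_{j=1}^J\frac{\sigma(u-j\log2)}{\sigma(u)} .
\]
By \eqref{s0}, $\phi_J(z)\ll\min(1,(1+z)/J)$. By Lemma \ref{Lcheb}, $\phi_J(z)\to1$ as $z/J\to\infty$. Suppose that along some sequence of $x$ we have $J\to\infty$, and that $Z/J$ converges in law on $[0,\infty]$ to a distribution with mass $\theta>0$ at $0$ and mass $1-\theta$ at $\infty$. Then
\begin{equation}\label{drop}
\frac1J\sum_{j=1}^J\frac{\sigma(u-j\log2)}{\sigma(u)}\to1-\theta<1 .
\end{equation}

If $Z$ does not tend to infinity in probability, pass to a sequence along which its law converges on $[0,\infty]$ to one with mass $\theta>0$ on $[0,\infty)$. The supposition holds whenever $J\to\infty$ slowly enough, and \eqref{drop} is then incompatible with $A(2x)\sim2A(x)$.

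If \eqref{Z} fails, pass to a sequence along which the law of $Z/u$ converges to one with mass $\theta>0$ at $0$. The supposition holds whenever $J/u\to0$ slowly enough, and \eqref{drop} is then incompatible with \eqref{S}. \qed

\begin{lemma}\label{Lbig}
Condition \eqref{M} implies $\sigma\gg m$. Condition \eqref{S} implies \eqref{M}, $\sigma\asymp m$, and the following. If $\cE$ is a set of primes with $\sum_{p\in\cE}a(p)<\infty$, and $\varepsilon>0$, then for some $\delta>0$ and all large $x$,
\[
\PP_x\big(p\,\|\,n\text{ for some }p\in\cP\setminus\cE\text{ with }p>x^\delta\big)\ge1-\varepsilon .
\]
\end{lemma}

\noindent\emph{Proof of Lemma \ref{Lbig}}. Under \eqref{M}, Lemmas \ref{Llog} and \ref{Lcheb} give
\[
\sigma(u)\ge\sum_{l\le\sqrt x}a_1(l)\sigma_0(u-\log l)\gg\frac{\Pi_1(u)\Pi_0(u)}{1+u}=m(u).
\]
Assume \eqref{S}. Then $\sigma(w)\asymp\sigma(u)$ for $u/4\le w\le u$. Since $A(x^2)\ge\sum_{x<p\le x^{3/2}}g(p)A(x^2/p)$, the sums $\sum_{x<p\le x^{3/2}}a(p)$ are bounded, and \eqref{M} follows.

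Condition on $n_1$, with $Z$ large. Then $\log n_0>Z/2$ with probability $1-o(1)$, and $q\|n_0$ with probability at most $a_0(q)\sigma_0(Z-\log q)/\sigma_0(Z)$. Consider the sum of $\log q$ over those $q\|n_0$ that are proper, lie in $\cE$, or satisfy $\log q\le\eta Z$. By Lemma \ref{Ledge} for $g_0$, its mean is $O((\eta+o(1))Z)$. With probability $1-O(\eta)-o(1)$, therefore, some $q\|n_0$ is of none of these kinds. Together with \eqref{Z}, this proves the last assertion.

For any non-negative function $f$, \eqref{B1} gives
\begin{equation}\label{contig}
\EE_x\sum_{\substack{p\|n,\ p\in\cP\\ p>x^\delta}}f(n/p)\ll\frac1{\delta u\,\sigma(u)}\sum_{l\le x}a(l)f(l).
\end{equation}
The choice $f=1$ shows that $\sigma\ll m$. \qed

\noindent\emph{Completion of the proof of Theorem \ref{T1}}. Note that a base remains a base when finitely many primes are adjoined or removed.

\emph{Sufficiency in} (i). Assume \eqref{S} and $D(h,t)<\infty$. Write $h(n)n^{it}=g(n)\chi(n)$ with $\chi$ multiplicative and $|\chi|\le1$, and put
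\begin{equation}\label{Lp}
L_p=G_p^{-1}\sum_{k\ge0}a(p^k)\chi(p^k).
\end{equation}
Then
\[
\sum_p(1-|L_p|^2)\le2\sum_p(1-\Re L_p)\le2\sum_qa(q)(1-\Re\chi(q))<\infty .
\]
We separate small and large primes, as in the elementary proofs of Hal\'asz's theorem \cite{DI}. Let $\chi=\chi'\chi''$, where $\chi'$ involves only the primes up to $y$, and $\chi''$ the others. Put $L''=\prod_{y<p\le x}L_p$. This is the mean of $\chi''(l)$ when each integer $l$ composed of primes up to $x$ has probability $a(l)/\Pi(u)$. The variance is at most $1-|L''|^2$, so
\[
\sum_{l\le x}a(l)|\chi''(l)-L''|\le\Pi(u)\Big(\sum_{p>y}(1-|L_p|^2)\Big)^{1/2}.
\]
Given $\varepsilon$, apply Lemma \ref{Lbig} with $\cE=\{p:|\chi(p)-1|>\varepsilon\}$; this is permissible since $|\chi-1|^2\le2(1-\Re\chi)$. For the prime $p$ that it provides, $|\chi''(n)-L''|\le\varepsilon+|\chi''(n/p)-L''|$. By \eqref{contig} and $\sigma\gg m$, if $y$ is fixed large enough then
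\begin{equation}\label{large}
\EE_x|\chi''(n)-L''|\le4\varepsilon\quad\text{for all large }x.
\end{equation}

Now adjoin the primes up to $y$ to $\cP$, and let an asterisk restrict a sum to integers free of them. For $p\le y$,
\[
\sigma_0(u)=\sum_{k\ge0}a(p^k)\sigma_0^{(p)}(u-k\log p)\sim G_p\,\sigma_0^{(p)}(u),
\]
by Lemma \ref{Lcheb} for bounded $k$ and Lemma \ref{Ledge}(b) for the tail. Removing these primes in turn gives $A_0^*(x)\sim A_0(x)/\Pi_y(g)$. By Lemma \ref{LZ}(a),
\[
\frac{A^*(x)}{A(x)}=\EE_x\frac{A_0^*(e^Z)}{A_0(e^Z)}\to\frac1{\Pi_y(g)} .
\]
Let $n'$ be the part of $n$ composed of primes up to $y$. For a fixed integer $d$ so composed, and $0<\lambda\le1$,
\[
\PP_x(n'=d,\ n\le\lambda x)=\frac{g(d)A^*(\lambda x/d)}{A(x)}\to\frac{\lambda\,a(d)}{\Pi_y(g)} .
\]
The limit is a probability law, under which $n'$ and $n/x$ are independent and $n/x$ is uniform on $(0,1]$. Hence $\EE_x[\chi'(n)(n/x)^{-it}]\to(1-it)^{-1}\prod_{p\le y}L_p$. As $B(x)/A(x)=\EE_x[\chi(n)n^{-it}]$, this and \eqref{large} give (W).

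\emph{Necessity in} (i). Suppose that (W) holds and \eqref{Z} fails. There are $0<\varepsilon<1$, $x_j\to\infty$ and $\delta_j\to0$ with $\PP_{x_j}(Z\le\delta_j\log x_j)\ge\varepsilon$. Increasing $\delta_j$, we may assume that $x_j^{\delta_j}\to\infty$. Let $\cP_j=\cP\cap(x_j^{\delta_j},x_j]$ and $\mu_j=\sum_{p\in\cP_j}a(p)$. By \eqref{B2}, $\mu_j\to\infty$.

Let $\chi_j$ be multiplicative, equal to $e^{i\pi/\mu_j}$ on $\cP_j$ and to $1$ on all other prime-powers. Since $n_0\le e^Z$,
\begin{equation}\label{one}
\PP_{x_j}(\chi_j(n)=1)\ge\varepsilon .
\end{equation}
On the other hand,
\[
\rho_j=\frac{\Pi_{x_j}(g\chi_j)}{\Pi_{x_j}(g)}=\prod_{p\in\cP_j}\Big(1+\frac{a(p)}{G_p}\big(e^{i\pi/\mu_j}-1\big)\Big)\to-1 .
\]
Pass inductively to a subsequence for which $x_j^{\delta_j}>x_{j-1}$, $\sum1/\mu_j<\infty$, $\prod|\rho_j|\ge1-\varepsilon/2$ and
\[
\big|\EE_{x_j}[\chi_1\cdots\chi_{j-1}]-\rho_1\cdots\rho_{j-1}\big|<1/j .
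\]
The last requirement can be met by (W) for $g\chi_1\cdots\chi_{j-1}$. The function $h=g\prod_j\chi_j$ has $D(h,0)\ll\sum1/\mu_j$, so (W) gives $\EE_{x_j}[\chi_1\cdots\chi_j]=\rho_1\cdots\rho_j+o(1)$. Subtracting, we obtain $\EE_{x_j}|\chi_j-1|\ge2-\varepsilon-o(1)$. By \eqref{one} this mean is at most $2-2\varepsilon$, a contradiction. Thus \eqref{Z} holds, and with it \eqref{S}.

\emph{Necessity in} (ii). Applied to $h=g_1$, (H) gives $A_1(x)=o(A(x))$, and so $A(2x)\sim2A(x)$. If $a(p)$ is unbounded, choose distinct primes with $a(p_j)\ge4^j$, $j\ge1$. Put $h(p_j)=(1-4^{-j})g(p_j)$, and $h=g$ on all other prime-powers. Then $D(h,t)=\infty$ for every $t$, although $h\ge2g/3$. This contradicts (H).

\emph{Sufficiency in} (ii). For any base, $Z\to\infty$ in probability and
\[
\frac{|B(x)|}{A(x)}\le\EE_x\frac{|B_0(e^Z)|}{A_0(e^Z)},\quad\text{so that}\quad
\limsup\frac{|B(x)|}{A(x)}\le\limsup\frac{|B_0(x)|}{A_0(x)} .
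\]
If the series $D(h,t)$, confined to $\cP$, diverges for every $t$, then Lemma \ref{Lcheb} finishes the proof. Otherwise fix a $t$ for which it converges, define $\chi$ and $L_p$ as in \eqref{Lp}, and adjoin the primes up to $y$ to $\cP$. By Lemma \ref{Lcheb} and part (i), $g_0$ has property (W). The last upper limit is therefore at most $\prod_{p\le y}|L_p|$. With $a=a(p)\ll1$,
\[
|1+a\chi(p)|^2\le(1+a)^2-2a(1-\Re\chi(p)),
\]
whence $1-|L_p|\gg a(p)(1-\Re\chi(p))$. As $D(h,t)=\infty$, the product tends to zero with $y\to\infty$.

Since \eqref{M} implies $g(p)\ll p$, the remaining assertions follow from (ii) and Lemma \ref{Lbig}. \qed

\section{Proof of Theorem \ref{T2}}\label{sec2}

\noindent\emph{Part} (i). We verify \eqref{Z}. Let $1/u\le\delta\le1/2$. If $Z\le\delta u$, then $\sum_{q\|n_1}\log q\ge u/2$. Hence
\[
\sigma(u)\PP_x(Z\le\delta u)\le\frac2u\sum_{l\le x}a_1(l)I(u-\log l),
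\]
where
\[
I(w)=\sum_{0\le w-\log q\le\delta u}a(q)\log q\ \sigma_0(w-\log q).
\]
Divide this sum into ranges $L\le1+w-\log q<2L$, with $L$ a power of $2$ not exceeding $1+\min(w,\delta u)$. By H\"older's inequality, Mertens' estimate and \eqref{proper}, the sum of $a(q)\log q$ over such a range is $O((1+w)^{1/r}L^{1-1/r})$. With $\theta=\min(1,c-1/r)>0$, \eqref{s0} gives
\[
I(w)\ll\sigma_0(w)(1+w)\sum_L\Big(\frac L{1+w}\Big)^{\theta}\ll\delta^\theta u\,\sigma_0(w),\qquad 0\le w\le u .
\]
Since $\sum_la_1(l)\sigma_0(u-\log l)=\sigma(u)$, we obtain $\PP_x(Z\le\delta u)\ll\delta^\theta$.

\noindent\emph{Part} (ii). Lemma \ref{Lcheb} and \eqref{decay} give $A_0(y)\gg y(\log 2y)^{c-1}$. For each $\varepsilon>0$, therefore,
\[
\sum_{q\le y}g(q)\log q\le(\varepsilon\log y+C_\varepsilon)A_0(y),\qquad y\ge1 .
\]
Consequently
\[
\sum_{n\le x}g_1(n)\log n\le\sum_{l\le x}g_1(l)\sum_{q\le x/l}g(q)\log q\le(\varepsilon\log x+C_\varepsilon)A(x).
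\]
Moreover, $A_1(\sqrt x)\le A(x)/A_0(\sqrt x)$. Hence $A_1(x)=o(A(x))$, and Lemma \ref{LZ} and Theorem \ref{T1} apply.

\noindent\emph{Sharpness}. We take $g$ supported on the squarefree integers, with $g(p)=c$ outside a sequence of widely separated blocks of primes, chosen in turn. Let $\sigma_{[j]}$ denote the function $\sigma$ before the $j$th block is introduced. By Theorem A, $\sigma_{[j]}(w)\sim C_jw^{c-1}$ with $C_j>0$. In both examples, once the blocks are far enough out, Lemma \ref{Lbase} provides a base of index $c$.

For (i), let $c\le1$, $j\ge3$ and $\delta_j=j^{-1/c}$. Put $g(p)=c+j$ when $(1-\delta_j)u_j<\log p\le u_j$. The moment bound holds with $r=1/c$. For fixed $j$, as $u_j\to\infty$,
\[
\sigma(u_j)=\sigma_{[j]}(u_j)+j\sum_{(1-\delta_j)u_j<\log p\le u_j}\frac{\sigma_{[j]}(u_j-\log p)}p\ge\Big(1+\frac{j\delta_j^c}c-o(1)\Big)C_ju_j^{c-1}.
\]
Here $j\delta_j^c=1$, while $\sigma((1-\delta_j)u_j)=\sigma_{[j]}((1-\delta_j)u_j)$. If the $u_j$ increase fast enough, \eqref{S} fails, and so does (W). When $c<1$ we have $j\delta_j\to0$, so that \eqref{Wir} holds with $\tau=c$.

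For (ii), put $g(p)=c+jC_j(\log p)^c$ on $(x_j/2,x_j]$. If the $x_j$ increase fast enough, then $g(p)\ll p$ and $\sum_{p\le x}g(p)\log p\ll\omega(x)x(\log x)^c$. However, $A(x_j)\gg jA(x_j/2)$, so (H) fails. \qed

\section{Proof of Theorem \ref{T3}}

Suppose that (W) holds. Then \eqref{Z} holds and $\sigma\asymp m$. For $\delta<1/2$,
\[
\sum_{x^{1-\delta}<p\le x,\ p\notin\cP}a(p)\sigma(u-\log p)\le\sigma(u)\PP_x(Z\le\delta u),
\]
and the primes of $\cP$ are covered by Lemma \ref{Ledge}(a). This proves \eqref{N}.

Conversely, assume \eqref{N}. A diffuse function satisfies \eqref{M} and $G_p\to1$. Thus $\Pi(2u)\ll\Pi(u)$ and $\sigma\gg m$. For $0<\delta<1/4$, let $\cR(w)$ be the set of primes with $\delta w<\log p\le(1-\delta)w$. By \eqref{M}, \eqref{N} and Lemma \ref{Ledge}, for large $w$,
\begin{equation}\label{edge}
\sum_{q\notin\cR(w)}a(q)\log q\ m(w-\log q)+\int_0^we^{-v}m(w-v)\,dv\le\nu(\delta)\Pi(w),
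\end{equation}
where $\nu(\delta)\to0$ with $\delta$. The difficulty is that we do not yet know that $\sigma\ll m$. We first obtain this bound on average.

\begin{lemma}\label{Lav}
The quantity
\[
\Lambda=\limsup_{u\to\infty}\frac1{\eta\Pi(u)}\int_{(1-\eta)u}^u\sigma(w)\,dw
\]
is bounded uniformly for $0<\eta<1/4$.
\end{lemma}

\noindent\emph{Proof of Lemma \ref{Lav}}. Certainly $\Lambda\le1/\eta$. A covering by adjoining intervals of the form $[(1-\eta)v,v]$ shows that
\begin{equation}\label{cover}
\int_{z-\eta u}^z\sigma\ll(\Lambda+1)\int_{z-2\eta u}^zm+O_\eta(1),\qquad z\le u .
\end{equation}
Decompose $g(p)=g'(p)+g''(p)$ for a given $\varepsilon$, and integrate \eqref{id} over $[(1-\eta)u,u]$. The last term contributes at most $\Pi(u)$.

For large $u$, the sum of $p^{-1}g'(p)\log p$ over $\log p$ in any subinterval of $[0,u]$ of length $\eta u$ is $O_\varepsilon(\eta u)$. Indeed, we may use \eqref{M} below $\eta u$, and the hypothesis with $b=1-\eta$ above it. Since $\int_0^u\sigma\le\Pi(u)$, the part $g'$ contributes $O_\varepsilon(\eta u\Pi(u))$. So, by \eqref{proper}, do the proper prime-powers.

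By \eqref{edge}, for large $w$,
\[
\sum_p\frac{g''(p)\log p}p\,m(w-\log p)\ll\big(\varepsilon/\delta+\nu(\delta)\big)\Pi(w).
\]
By \eqref{cover}, the part $g''$ therefore contributes $\ll(\Lambda+1)(\varepsilon/\delta+\nu(\delta))\eta u\Pi(u)+O_\eta(u)$. As $\Pi(u)\to\infty$,
\[
\Lambda\le C_\varepsilon+C(\Lambda+1)\big(\varepsilon/\delta+\nu(\delta)\big),
\]
with $C$ independent of $\varepsilon,\delta,\eta$, and $C_\varepsilon$ independent of $\eta$. Choose $\delta$, then $\varepsilon$, to make the coefficient of $\Lambda+1$ at most $1/2$. \qed

\noindent\emph{Completion of the proof of Theorem \ref{T3}}. Fix a small $\delta$ and an integer $k\ge2$. Put $\eta=\delta^k$, let $u$ be large, and set
\[
\widetilde\sigma(w)=\frac1{\eta u}\int_w^{w+\eta u}\sigma(z)\,dz .
\]
For $\eta u\le w\le u$ the range of integration is covered by $O(u/w)$ intervals $[(1-\eta)v,v]$ with $w\le v\le2w$. By Lemma \ref{Lav} and $\sigma\gg m$,
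\begin{equation}\label{tilde}
\widetilde\sigma(w)\asymp m(w),\qquad\eta u\le w\le u,
\end{equation}
with constants independent of $\delta$ and $k$.

Let $\delta^{k-1}u\le w\le u$. Average \eqref{id} over $[w,w+\eta u]$, retaining on the right only the primes of $\cR(w)$. Replacing $\sigma^{(p)}$ by $\sigma$ changes each average by at most $(G_p-1)\Pi(2u)/(\eta u)=o(m(u))$. Hence
\[
\sum_{p\in\cR(w)}a(p)\log p\ \widetilde\sigma(w-\log p)\le(1+\delta+o(1))\,w\widetilde\sigma(w).
\]
By \eqref{B2} there is a fixed $\delta_0>0$ for which the sum of $a(p)$ over $p\in\cP$, $\delta_0w<\log p\le w/2$, is at least $1$. If $\delta\le\delta_0$, then by \eqref{tilde} these primes contribute at least $3\kappa w\widetilde\sigma(w)$, where $0<\kappa<1$ is independent of $\delta$ and $k$. Taking also $\delta\le\kappa$, we obtain
\begin{equation}\label{contract}
\sum_{p\in\cR(w)\setminus\cP}a(p)\log p\ \widetilde\sigma(w-\log p)\le(1-\kappa)\,w\widetilde\sigma(w).
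\end{equation}

Let $\sigma^\flat$ be the analogue of $\sigma$ for the integers having no prime factor in $\cP$ above $x^\eta$. Put
\[
Y(u)=\sup_{0\le w\le u}\frac{\sigma(w)}{m(w)},\qquad Y_j=\sup_{\delta^ju\le w\le u}\frac{\sigma^\flat(w)}{\widetilde\sigma(w)},\quad 0\le j\le k .
\]
Apply \eqref{id} to $\sigma^\flat$ at a point $w\in[\delta^ju,u]$, $j<k$. The primes of $\cP\cap\cR(w)$ exceed $x^\eta$ and do not occur. From \eqref{edge}, \eqref{tilde} and \eqref{contract},
\[
Y_j\le(1-\kappa)Y_{j+1}+O(\nu(\delta)Y(u)).
\]
Since $Y_k\ll Y(u)$, it follows that $Y_0\ll((1-\kappa)^k+\nu(\delta)/\kappa)Y(u)$. Given $\varepsilon>0$, we may thus choose $\delta$ and $k$ so that, for all large $u$,
\begin{equation}\label{flat}
\sigma^\flat(u)\le\varepsilon Y(u)m(u).
\end{equation}
On the other hand,
\[
\sigma(u)-\sigma^\flat(u)\le\frac1x\sum_{l\le x}g(l)\sum_{x^\eta<q\le x/l,\ q\in\cQ_0}g(q)\ll\frac{m(u)}\eta .
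\]
With $\varepsilon=1/2$ we obtain $\sigma(u)/m(u)\le Y(u)/2+O(1)$, so that $Y(u)$ is bounded. For general $\varepsilon$, \eqref{flat} now gives
\[
\PP_x(Z\le\eta u)\le\sigma^\flat(u)/\sigma(u)\ll\varepsilon .
\]
This is \eqref{Z}, and Lemma \ref{LZ} and Theorem \ref{T1} give (W) and (H). \qed

\section{Proof of Theorem \ref{T4}}

By \eqref{Wir}, $g$ is diffuse, $G_p\to1$, and $\Pi(\lambda u)\sim\lambda^\tau\Pi(u)$ locally uniformly in $\lambda>0$. By Theorems \ref{T1} and \ref{T3}, \eqref{N} is equivalent to \eqref{S}. Clearly \eqref{Wform} implies \eqref{S}.

For the converse, partial summation gives
\begin{align*}
\log\Big(\frac1{\Pi(u)}\sum_na(n)n^{-1/u}\Big)&=-\sum_{p\le x}a(p)(1-p^{-1/u})+\sum_{p>x}a(p)p^{-1/u}+o(1)\\
&\to-\tau\int_0^1\frac{1-e^{-v}}v\,dv+\tau\int_1^\infty\frac{e^{-v}}v\,dv=-\gamma\tau .
\end{align*}
By Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT},
\[
\sigma(u)+\int_0^u\sigma=\sum_{n\le x}a(n)\sim\frac{e^{-\gamma\tau}}{\Gamma(1+\tau)}\Pi(u).
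\]
Under \eqref{S} we have $\sigma(u)=o(\Pi(u))$, so that for fixed $\lambda>1$,
\[
\int_u^{\lambda u}\sigma\sim(\lambda^\tau-1)\frac{e^{-\gamma\tau}}{\Gamma(1+\tau)}\Pi(u).
\]
Letting $\lambda\to1$ and using \eqref{S} again, we obtain \eqref{Wform}.

If $\tau>1$, regular variation gives \eqref{decay} with the exponent $(1+\tau)/2$. By \eqref{M}, the upper limit in \eqref{N} is then $O(\delta^{(\tau-1)/2})$. If $\tau<1$, the first example of \S\ref{sec2} satisfies \eqref{Wir} but not \eqref{S}. \qed

\section{Concluding Remarks}

In Theorem \ref{T3}, diffuseness cannot be weakened to \eqref{M}. Let $g$ be supported on the squarefree integers, with $g(p)=1/2$ except that $g(p_k)=4p_k$ at the least prime $p_k>\exp(2^k)$, $k\ge1$. There is a base, and \eqref{M} holds. Since $\Pi(u)\asymp(1+u)^{1/2+\log5/\log2}$, so does \eqref{N}. Yet at $x=p_1\cdots p_k$ we have $\sigma(u)\ge4^k$ and $m(u)\asymp(5/\sqrt2)^k$, so (W) fails by Theorem \ref{T1}.

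Part of the hypothesis of a base is forced. For any $g$, property (W) implies \eqref{B3} over the set of all primes, since otherwise the choice $h=g$ would give $1\le|1-it|^{-1}$ with $t\ne0$. It also implies
\begin{equation}\label{pos}
\liminf_{x\to\infty}\frac1{\log x}\sum_{p\le x}\frac{g(p)\log p}p>0 .
\end{equation}
Indeed, suppose that this mean tends to zero along $x_j=e^{u_j}$. Put $\chi_j(p^k)=p^{-k/u_j}$ for $p\le x_j$, and $\chi_j(p^k)=1$ otherwise. After passing to a subsequence, $\chi=\prod\chi_j$ satisfies $\sum_qa(q)(1-\chi(q))<1/4$, so (W) gives $\EE_x\chi\ge3/4-o(1)$. But (W) for the functions $g(n)n^{-it}$, with L\'evy's continuity theorem, shows that $\log(n/x)$ converges in law. Hence $\EE_{x_j}\chi\le\EE_{x_j}n^{-1/u_j}\to1/e$, a contradiction.

In particular, suppose that $g$ is uniformly integrable on the primes, in the sense that
\[
\lim_{K\to\infty}\limsup_{x\to\infty}\frac1{\log x}\sum_{p\le x,\ g(p)>K}\frac{g(p)\log p}p=0 .
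\]
Then $g$ is diffuse, and \eqref{pos} yields a base by Lemma \ref{Lbase} with $f=\min(g,K)$. In this class, therefore, the comparison (W), (H) is valid if and only if \eqref{pos} and \eqref{N} hold.

Two questions are not settled here. What replaces Theorem \ref{T1} when $g$ satisfies \eqref{pos} but is concentrated on so thin a set of primes that it has no base? And has (H) an exact criterion on the primes, comparable to \eqref{N}?

\end{document}
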